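\documentclass[envcountsect]{llncs}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Four colors suffice for triangle-free $P_7$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that a graph with no triangle and no induced path on seven vertices is 4-colorable. This improves the bound of five given by Gravier, Ho\`ang and Maffray in 2003, and it is best possible. The proof yields a 4-coloring in $O(nm)$ time.
\end{abstract}

\section{Introduction}

A class of graphs closed under induced subgraphs is {\it $\chi$-bounded} if the chromatic number $\chi$ of its members is bounded by a function of their clique number $\omega$. A basic example is the class of {\it $P_t$-free} graphs, those with no induced path on $t$ vertices. Gy\'arf\'as \cite{Gya} proved that they satisfy $\chi\le (t-1)^{\omega-1}$ and asked for better bounds. The first nontrivial case of his question concerns triangle-free graphs. Let $f(t)$ be the largest chromatic number of a triangle-free $P_t$-free graph. In this paper we determine $f(7)$, the first value that was not known.

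Gravier, Ho\`ang and Maffray \cite{GHM} improved the bound of Gy\'arf\'as to $(t-2)^{\omega-1}$ for $t\ge 4$, so that $f(t)\le t-2$. Equality holds for $t=4,5,6$, as shown by an edge, the 5-cycle and the Gr\"otzsch graph. The structure of the graphs involved was described by Sumner \cite{Sum} for $t=5$, and by Randerath, Schiermeyer and Tewes \cite{RST} for $t=6$. Recent papers improve the dependence on $\omega$ \cite{HZ,Oum} and find the exact bound for $P_6$-free graphs with $\omega=3$ \cite{Zab}. To our knowledge, however, the inequality $f(t)\le t-2$ has not been improved for any $t$. For instance, $f(7)\le 5$ is the bound that appears in the recent work of Lan and Wang \cite{LW} on $P_7$-free graphs with no diamond. Table~\ref{tab:known} summarizes the situation.

\begin{table}
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
$t$ & \ 4\ \ & \ 5\ \ & \ 6\ \ & 7\\
\hline
$f(t)$, previously known\ \ & 2 & 3 & 4 & \ 4 or 5\ \ \\
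$f(t)$, this paper & & & & 4\\
\hline
\end{tabular}
\smallskip
\caption{The largest chromatic number of a triangle-free $P_t$-free graph}
\label{tab:known}
\end{center}
\end{table}

Most work on triangle-free $P_7$-free graphs has dealt with three colors. Their 3-colorability can be decided in polynomial time \cite{Bon,CMZ}. A fast algorithm colors them with four colors under the promise that three would suffice \cite{CSSSZ}. Their minimal non-3-colorable members are studied in \cite{GS,ZJSGH}. Four colors were less well understood. In the classification of Huang, Johnson and Paulusma \cite{HJP}, the complexity of 4-coloring triangle-free $P_t$-free graphs is left open for $7\le t\le 21$. We show that for $t=7$ a 4-coloring always exists.

\begin{theorem}\label{thm:main}
Every triangle-free $P_7$-free graph is 4-colorable. If it is connected, with $n$ vertices and $m\ge 1$ edges, then a 4-coloring can be found in $O(nm)$ time.
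\end{theorem}

The Gr\"otzsch graph is triangle-free, $P_6$-free and 4-chromatic, so Theorem~\ref{thm:main} gives $f(7)=4$.

Our proof starts from an edge whose ends have the largest possible degree sum. If the vertices with no neighbor on this edge induce a bipartite graph, we are done. Otherwise they contain an odd hole, and the choice of the edge forces its neighbors to attach to the hole in every available position. This leaves few possibilities for the rest of the graph. Some consequences and questions are collected in Section~\ref{sec:last}.

\section{Definitions and Background}

Graphs are finite and simple. We write $x\sim y$ if $x$ and $y$ are adjacent, and $x\nsim y$ otherwise. The set of neighbors of $x$ is $N(x)$, and $d(x)=|N(x)|$. For a set $S$ of vertices, $N(S)$ is the set of vertices outside $S$ with a neighbor in $S$, and $M(S)$ is the set of vertices outside $S$ with no neighbor in $S$. We identify a set of vertices with the subgraph it induces. Two disjoint sets are {\it complete} to each other if all edges between them are present, and {\it anticomplete} if none is. The expression $P_7(v_1v_2\cdots v_7)$ denotes an induced path on the listed vertices, in that order.

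A {\it hole} is an induced cycle of length at least four, and a {\it $k$-hole} is one of length $k$. A shortest odd cycle has no chord. Hence a triangle-free graph that is not bipartite has an odd hole, and if the graph is $P_7$-free, this hole has length 5 or 7. In a triangle-free graph, two vertices with a common neighbor are non-adjacent. We use this constantly to exclude chords.

A {\it retraction} of $G$ onto an induced subgraph $G'$ is a map $\varphi:V(G)\to V(G')$ that fixes every vertex of $G'$ and sends edges to edges.

\begin{lemma}\label{lem:retract}
Let $\varphi$ be a retraction of $G$ onto $G'$. Then every $k$-coloring of $G'$ extends to a $k$-coloring of $G$. If $G$ is connected, so is $G'$.
\end{lemma}

\begin{proof}
Give each vertex $x$ the color of $\varphi(x)$. For the second statement, observe that $\varphi$ sends a path between two vertices of $G'$ to a walk between them in $G'$.
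\qed
\end{proof}

For example, if $x\ne y$ and $N(x)\subseteq N(y)$, then sending $x$ to $y$ is a retraction onto $G-x$. This case of Lemma~\ref{lem:retract} is the familiar neighborhood lemma for minimal non-$k$-colorable graphs; see, for instance, \cite{BHS}.

\section{Intermediate Results}

Throughout this section, $G$ is a connected triangle-free $P_7$-free graph. We first describe the part of $G$ that is anticomplete to an odd hole. For 5-holes, an analysis of this kind appears in \cite{Bon}, from which we also adapt the notation $D_i,T_i$ used below.

\begin{lemma}\label{lem:component}
Let $C$ be an odd hole of $G$, and let $F$ be a component of $M(C)$ with at least two vertices. Then the following hold.
\begin{itemize}
\item[(i)] $F$ is bipartite, and for every $x\in N(F)$ the set $N(x)\cap F$ is one of the two sides of $F$.
\item[(ii)] Every vertex of $N(F)$ has exactly $(|C|-1)/2$ neighbors in $C$.
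\item[(iii)] For every edge $ab$ of $F$, there is a retraction of $G$ onto $G-(F-\{a,b\})$.
\end{itemize}
\end{lemma}

\begin{proof}
As $G$ is connected, $N(F)$ is not empty. Let $x\in N(F)$. Then $x$ is in neither $C$ nor $M(C)$, so it has $r\ge 1$ neighbors in $C$. No two of them are adjacent. Thus $r\le(|C|-1)/2$, and deleting these neighbors from $C$ leaves $r$ paths with $|C|-r>r$ vertices in total. A longest of these paths has at least two vertices, so there is an induced path $x\,p_1p_2p_3$ with $p_1,p_2,p_3\in C$. If $r<(|C|-1)/2$, then $(|C|,r)$ is $(5,1)$, $(7,1)$ or $(7,2)$. In that case a longest of the $r$ paths has at least three vertices, and we obtain an induced path $x\,p_1p_2p_3p_4$ with $p_1,\dots,p_4\in C$.

Suppose that $F-N(x)$ has a component $F'$ containing an edge. Since $F$ is connected, some $f_1\in F\cap N(x)$ has a neighbor in $F'$. Since $G$ is triangle-free, $f_1$ also has a non-neighbor in $F'$. Hence $F'$ has an edge $f_2f_3$ with $f_1\sim f_2$ and $f_1\nsim f_3$, and $G$ contains $P_7(p_3p_2p_1\,x\,f_1f_2f_3)$, a contradiction. So $F-N(x)$ is stable. The set $F\cap N(x)$ is stable as well, and (i) follows.

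By (i), $F$ has an edge $f_1f_2$ with $x\sim f_1$ and $x\nsim f_2$. If $r<(|C|-1)/2$, then $G$ contains $P_7(p_4p_3p_2p_1\,x\,f_1f_2)$. This proves (ii).

For (iii), send each vertex of $F$ to whichever of $a,b$ lies on the same side of $F$, and fix all other vertices. By (i), this map sends edges to edges.
\qed
\end{proof}

Call an edge $uv$ {\it heavy} if $d(u)+d(v)$ is maximum over all edges of $G$. We say that an odd hole $C$ {\it isolates} $uv$ if $\{u,v\}$ is a component of $M(C)$.

For the rest of this section, $uv$ is a heavy edge and $C$ is an odd hole that isolates it. Put
\[
A=N(u)-\{v\},\qquad B=N(v)-\{u\},\qquad X=A\cup B .
\]
The sets $A$ and $B$ are stable and disjoint, and neither meets $C$. By Lemma~\ref{lem:component}(ii), each vertex of $X$ has exactly $(|C|-1)/2$ neighbors in $C$. Our assumptions are unchanged if we exchange $u$ with $v$, and hence $A$ with $B$.

\begin{lemma}\label{lem:miss}
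For every edge $ab$ of $C$, some vertex of $X$ is adjacent to neither $a$ nor $b$.
\end{lemma}

\begin{proof}
Since $G$ is triangle-free and $uv$ is heavy,
\[
|N(\{a,b\})|=d(a)+d(b)-2\le d(u)+d(v)-2=|X| .
\]
The set $N(\{a,b\})$ contains two vertices of $C$, and these are not in $X$. So it cannot contain all of $X$.
\qed
\end{proof}

\begin{lemma}\label{lem:five}
$C$ is a 5-hole.
\end{lemma}

\begin{proof}
Suppose that $C=c_0c_1\cdots c_6$, with subscripts modulo 7. By Lemma~\ref{lem:miss}, for each $i$ there is a vertex $x_i\in X$ adjacent to neither $c_i$ nor $c_{i+1}$. It has three pairwise non-adjacent neighbors in $C$, which must be $c_{i+2},c_{i+4},c_{i+6}$.

The cyclic sequence $x_0,x_3,x_6,x_2,x_5,x_1,x_4$ has odd length, so two consecutive terms are both in $A$ or both in $B$. By symmetry we may take $x_0,x_3\in A$. The neighbors of $x_0$ in $C$ are $c_2,c_4,c_6$, and those of $x_3$ are $c_5,c_0,c_2$. Hence $G$ contains $P_7(c_3c_4\,x_0\,u\,x_3\,c_0c_1)$, a contradiction.
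\qed
\end{proof}

From now on we write $C=c_0c_1c_2c_3c_4$, with subscripts modulo 5. We classify the vertices of $N(C)$ as follows.
\begin{itemize}
\item $X_i$ is the set of vertices of $X$ whose neighbors in $C$ are $c_{i-1}$ and $c_{i+1}$.
\item $T_i$ is the set of vertices of $N(C)-X$ whose neighbors in $C$ are $c_{i-1}$ and $c_{i+1}$.
\item $D_i$ is the set of vertices of $N(C)$ whose only neighbor in $C$ is $c_i$.
\end{itemize}
Every vertex of $N(C)$ lies in exactly one of these fifteen sets, and $X=X_0\cup\dots\cup X_4$. In particular, $T_i$ and $D_i$ are anticomplete to $\{u,v\}$. Applying Lemma~\ref{lem:miss} to the edge $c_{i+2}c_{i+3}$ shows that
\begin{equation}\label{eq:nonempty}
X_i\neq\emptyset\quad\text{for every } i.
\end{equation}
Since $c_{i+1}$ is complete to $X_i\cup X_{i+2}$,
\begin{equation}\label{eq:stable}
X_i\cup X_{i+2}\ \text{ is stable for every } i.
\end{equation}

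\begin{lemma}\label{lem:D}
For every $i$, the set $D_i\cup D_{i+1}$ is stable.
\end{lemma}

\begin{proof}
By symmetry, consider $D_2\cup D_3$. By (\ref{eq:nonempty}) there is a vertex $x\in X_0$, and we may take $x\in A$. Every $y\in D_3$ is adjacent to $x$, for otherwise $G$ contains $P_7(v\,u\,x\,c_1c_2c_3\,y)$. Every $y\in D_2$ is adjacent to $x$, for otherwise $G$ contains $P_7(v\,u\,x\,c_4c_3c_2\,y)$. Thus $D_2\cup D_3$ is a subset of the stable set $N(x)$.
\qed
\end{proof}

\begin{lemma}\label{lem:T}
If $z\in T_i$, then $N(z)\subseteq N(c_i)$.
\end{lemma}

\begin{proof}
Let $i=0$, and suppose that $y\sim z$ and $y\nsim c_0$. The neighbors of $z$ in $C$ are $c_1$ and $c_4$, so $y\notin C$ and $y\nsim c_1,c_4$. Also, $y$ is adjacent to at most one of $c_2,c_3$. Reflecting $C$ about $c_0$ if necessary, we may assume $y\nsim c_3$. Since $y$ has at most one neighbor in $C$, it is not in $X$. Since $z\notin X$, we have $y\notin\{u,v\}$. So $y$ is anticomplete to $\{u,v\}$.

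By (\ref{eq:nonempty}) there is a vertex $x\in X_2$, and we may take $x\in A$. Its neighbors in $C$ are $c_1$ and $c_3$, and $x\nsim z$ because both are adjacent to $c_1$.
\begin{itemize}
\item If $x\nsim y$, then $G$ contains $P_7(v\,u\,x\,c_3c_4\,z\,y)$.
\item If $x\sim y$, then $G$ contains $P_7(v\,u\,x\,y\,z\,c_4c_0)$.
\end{itemize}
In both cases we have a contradiction.
\qed
\end{proof}

\begin{lemma}\label{lem:gap}
For some $i$, the set $X_i$ is anticomplete to $X_{i+1}$.
\end{lemma}

\begin{proof}
Let $E_i$ be the set of edges between $X_i$ and $X_{i+1}$, and suppose that no $E_i$ is empty. An edge of $E_i$ has one end in $A$ and one in $B$. Call it {\it forward} if its end in $X_i$ belongs to $A$, and {\it backward} otherwise.

We claim that if $E_i$ has a forward edge, then all edges of $E_{i+2}$ are forward. It suffices to consider $i=0$. If the claim fails, there are edges $ab$ and $b'a'$ with
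\[
a\in A\cap X_0,\qquad b\in B\cap X_1,\qquad b'\in B\cap X_2,\qquad a'\in A\cap X_3 .
\]
The other adjacencies among these vertices and $u,c_0,c_3$ are determined.
\begin{itemize}
\item $a\nsim a'$ and $b\nsim b'$, since $A$ and $B$ are stable.
\item $a\nsim b'$ and $b\nsim a'$, by (\ref{eq:stable}).
\item Of $a,b,b',a'$, the vertex $u$ is adjacent to $a$ and $a'$ only, $c_0$ to $b$ only, and $c_3$ to $b'$ only.
\end{itemize}
So $G$ contains $P_7(c_0\,b\,a\,u\,a'\,b'\,c_3)$. This proves the claim.

Exchanging $u$ and $v$ if necessary, we may assume that $E_0$ has a forward edge. Applying the claim five times shows that all edges of $E_2$, $E_4$, $E_1$, $E_3$ and $E_0$ are forward. Choose an edge $a_0b_1$ of $E_0$, an edge $a_1b_2$ of $E_1$, and an end $b_4$ of an edge of $E_3$, named so that $a_j\in A\cap X_j$ and $b_j\in B\cap X_j$. Then:
\begin{itemize}
\item $\{a_0,a_1\}$ and $\{b_1,b_2,b_4\}$ are stable;
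\item $a_0\nsim b_2$, $a_1\nsim b_1$ and $a_1\nsim b_4$, by (\ref{eq:stable});
\item $a_0\nsim b_4$, since $b_4a_0$ would be a backward edge of $E_4$;
\item of these five vertices, $u$ is adjacent to $a_0$ and $a_1$ only, and $c_3$ to $b_2$ and $b_4$ only.
\end{itemize}
Hence $G$ contains $P_7(b_1a_0\,u\,a_1b_2\,c_3\,b_4)$, a contradiction.
\qed
\end{proof}

\begin{lemma}\label{lem:color}
Suppose that every $T_i$ is empty. Then $G$ is 4-colorable or $M(\{u,v\})$ contains a 7-hole.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gap} we may rotate $C$ so that $X_2$ is anticomplete to $X_3$. The following four sets partition $C\cup N(C)$:
\begin{align*}
S_1&=\{c_1,c_4\}\cup X_1\cup X_4\cup D_0, & S_3&=\{c_2\}\cup D_3\cup D_4,\\
S_2&=\{c_0\}\cup X_0\cup X_2\cup X_3, & S_4&=\{c_3\}\cup D_1\cup D_2 .
\end{align*}
The set $S_1$ is stable because it equals $N(c_0)$. The set $S_2$ is stable by (\ref{eq:stable}) and the choice of rotation. The sets $S_3$ and $S_4$ are stable by Lemma~\ref{lem:D}. Give color $j$ to the vertices of $S_j$, and note that only colors 1 and 2 occur on $X$. It remains to color the components of $M(C)$.

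Let $F$ be such a component with at least two vertices; this includes the case $F=\{u,v\}$. By Lemma~\ref{lem:component}, $F$ is bipartite and each vertex of $N(F)$ has two neighbors in $C$. As every $T_i$ is empty, $N(F)\subseteq X$. So we can color $F$ with colors 3 and 4.

Now let $\{w\}$ be a component of $M(C)$. We can give $w$ color 3 or 4 unless it has neighbors in both $S_3$ and $S_4$. If this exception never occurs, we have a 4-coloring of $G$.

Otherwise, some such $w$ has neighbors $y\in D_i$ and $y'\in D_j$ with $i\ne j$. We discard the coloring and relabel $C$ so that $i=0$ and $j\in\{1,2\}$. We have $y\nsim y'$ because both are adjacent to $w$. If $j=1$, then $G$ contains $P_7(y'\,w\,y\,c_0c_4c_3c_2)$, which is impossible. So $j=2$, and the same seven vertices induce a 7-hole. This hole lies in $M(\{u,v\})$.
\qed
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We use induction on the number of vertices. Let $G$ be triangle-free and $P_7$-free. We may assume that $G$ is connected and has an edge. Choose a heavy edge $uv$, and let $H=M(\{u,v\})$.

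The stable sets $N(u)$ and $N(v)$ partition $V(G)-H$. If $H$ is bipartite, two further colors complete a 4-coloring of $G$. We may therefore assume that $H$ contains an odd hole.

Suppose that some odd hole $C$ of $H$ does not isolate $uv$. Then the component of $M(C)$ containing $u$ and $v$ has at least three vertices. By Lemma~\ref{lem:component}(iii), $G$ has a retraction onto a proper induced subgraph. That subgraph is 4-colorable by induction, and so is $G$ by Lemma~\ref{lem:retract}.

We may now assume that every odd hole of $H$ isolates $uv$. By Lemma~\ref{lem:five}, $H$ has no 7-hole. Let $C$ be a 5-hole of $H$, and define the sets $T_i$ as above. If some $T_i$ contains a vertex $z$, then by Lemma~\ref{lem:T} sending $z$ to $c_i$ is a retraction onto $G-z$, and again we are done by induction. Otherwise $G$ is 4-colorable by Lemma~\ref{lem:color}. This proves the first statement.

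For the running time, we show that $O(m)$ steps produce either a 4-coloring of $G$ or a retraction onto a proper induced subgraph. Find a heavy edge $uv$ and run breadth-first search on each component of $H$. If $H$ is bipartite, we have a 4-coloring. If not, the search finds an odd cycle. Its length is at most 11, because a breadth-first search tree of a $P_7$-free graph has depth at most 5. Among the vertices of this cycle we find an odd hole $C$, and we continue as follows.
\begin{enumerate}
\item If $C$ does not isolate $uv$, return the retraction given by Lemma~\ref{lem:component}(iii).
\item Otherwise $C$ is a 5-hole. If some $T_i$ is not empty, return the retraction given by Lemma~\ref{lem:T}.
\item Otherwise follow the proof of Lemma~\ref{lem:color}. It yields a 4-coloring of $G$ or a 7-hole in $H$. By Lemma~\ref{lem:five}, such a hole does not isolate $uv$, so Step~1 applies to it.
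\end{enumerate}
Each step needs a bounded number of passes through the edges. After a retraction we repeat the procedure on the smaller graph, which is connected by Lemma~\ref{lem:retract}, and then extend its coloring to $G$. There are fewer than $n$ retractions, so the total time is $O(nm)$. \hfill$\Box$

\section{Conclusion and Open Problems}\label{sec:last}

We have shown that $f(7)=f(6)=4$, so the bound $f(t)\le t-2$ is not always attained. Equivalently, every triangle-free graph with chromatic number at least five has an induced path on seven vertices.

Two consequences are immediate. First, an optimal coloring of a triangle-free $P_7$-free graph can be found in polynomial time: test whether one or two colors suffice, then run the 3-coloring algorithm of \cite{Bon}, and if it fails use Theorem~\ref{thm:main}. Second, recall that the {\it paw} is a triangle with one pendant edge. Olariu \cite{Ola} proved that a connected graph with no induced paw is triangle-free or complete multipartite. Hence every $P_7$-free graph with no induced paw satisfies $\chi\le\max\{4,\omega\}$, and this is sharp for each $\omega\ge 2$.

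We do not know whether $f(t)\le t-3$ for every $t\ge 7$. The usual induction on $t$ needs a long induced path that starts at a prescribed vertex, and the paths found in Lemmas~\ref{lem:five} and~\ref{lem:gap} are not of this kind. The next unknown value is $f(8)$, which lies between 4 and 6. In particular, is there a triangle-free $P_8$-free graph with chromatic number five?

\end{document}
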